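\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\newcommand{\KE}{K\"ahler-Einstein }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Totally geodesic discs and bounded symmetric domains]{On totally geodesic holomorphic discs and the characterization of bounded symmetric domains}
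\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that a compact \KE manifold with negative Ricci curvature and irreducible universal covering is a quotient of a bounded symmetric domain as soon as its totally geodesic Poincar\'e discs are dense in some open set. Nothing is assumed on the sectional curvature. We also bound the canonical degree of a curve by its genus and the K\"ahler-hyperbolicity length, and show that the curves attaining the bound can be somewhere dense only in a locally symmetric manifold. On a surface, infinitely many such curves suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a complete simply connected K\"ahler manifold. Gromov \cite{Gromov1991} discovered that a bounded primitive of $\omega$ produces a spectral gap for the Hodge Laplacian outside the middle degree. The size of the best primitive is recorded by the \emph{K\"ahler-hyperbolicity length}
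\begin{equation*}
\cL_X=\sqrt2\,\inf\{\norm{\eta}_{L^\infty}: d\eta=\omega\}\in(0,+\infty].
\end{equation*}
The basic examples with $\cL_X<+\infty$ are the bounded symmetric domains. Kai-Ohsawa \cite{KO2007} found a Bergman potential of constant gradient length on every bounded homogeneous domain. Choi-Lee-Seo \cite{CLS2025} computed this constant for symmetric domains: in the irreducible case its square is the product of the rank and the genus. By \cite{CLS2025,CCL2026,CL2026}, the constant is equal to $\cL_X$.

The computation in \cite{CLS2025} rests on totally geodesic holomorphic discs. A potential with constant gradient length foliates its domain by pieces of such discs, and Wolf's polydisc theorem \cite{Wolf1972} determines their curvature. Every point of a bounded symmetric domain lies on a disc of this kind, whereas a general metric is expected to have none. This leads to the following question.
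\begin{center}
\emph{Does an abundance of totally geodesic holomorphic discs\\ force a \KE manifold to be locally symmetric?}
\end{center}

Two lines of earlier work point in this direction. In \cite{CLS2023}, the universal covering of a compact \KE manifold with $\Ric(\omega)=-\omega$ was shown to be the unit ball if it has a global potential with $\abs{\partial\varphi}_\omega^2\equiv n+1$. In Riemannian geometry, Filip-Fisher-Lowe \cite{FFL2024} proved that a closed real-analytic manifold of negative sectional curvature and dimension at least three is hyperbolic if it contains infinitely many closed totally geodesic hypersurfaces. The related theorems of Bader-Fisher-Miller-Stover \cite{BFMS2023} and Baldi-Ullmo \cite{BU2023} start from a ball quotient and prove its arithmeticity.

We answer the question affirmatively for compact manifolds and discs of constant negative curvature. The answer holds in every dimension and every rank, with no condition on the sectional curvature of the manifold, and the discs are not required to close up.

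\subsection{The rigidity of geodesic discs}
Throughout the introduction, $(M,\omega)$ is a compact connected \KE manifold of dimension $n$ with $\Ric(\omega)=-\omega$, and $X$ is its universal covering. By the theorem of Aubin and Yau, $M$ may be any projective manifold with ample canonical bundle $K_M$.

Let $\HH=\{\tau=x+\im y: y>0\}$ carry the Poincar\'e metric $g_\HH$ with area form $\omega_\HH=y^{-2}dx\wedge dy$. A \emph{geodesic disc} of curvature $-k<0$ is a totally geodesic holomorphic immersion $u$ of $\HH$ into $M$ (or into $X$) such that
\begin{equation*}
u^*\omega=k^{-1}\omega_\HH .
\end{equation*}
A geodesic disc in $M$ is \emph{closed} if it factors through a compact quotient of $\HH$. When we count discs or take their union, we refer to their images.

We use the splitting theorem of Nadel \cite{Nadel1990} and Frankel \cite{Frankel1995}: \emph{a finite unramified covering of $M$ is biholomorphic to $M_1\times M_2$, where $M_1$ is covered by a bounded symmetric domain $\Omega$ and the universal covering $X'$ of $M_2$ has discrete automorphism group.} Either factor may be a point. Since the \KE metric is unique, $X=\Omega\times X'$ is an isometric product.

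\begin{theorem}\label{thm:main1}
If $X'$ is not a point, then there is a closed set $Z\subset X'$ of measure zero such that every geodesic disc of $X$ lies in $\Omega\times Z$ or in a slice $\Omega\times\{p\}$. In particular, if $X$ is irreducible, the following are equivalent.
\begin{enumerate}
\item $X$ is a bounded symmetric domain.
\item Every point of $X$ lies on a geodesic disc.
\item The union of all geodesic discs is dense in some nonempty open subset of $X$.
\end{enumerate}
\end{theorem}

Combined with the known arithmeticity theorems, this gives an intrinsic way to recognize Shimura varieties.

\begin{corollary}\label{cor:arithmetic}
Suppose that $X$ is irreducible and $n\geq2$. If the closed geodesic discs are dense in some nonempty open subset of $M$, then $M$ is an arithmetic quotient of a bounded symmetric domain.
\end{corollary}

For surfaces we obtain a finiteness theorem of the same form as that of \cite{FFL2024}.

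\begin{theorem}\label{thm:surface}
Let $n=2$. If $M$ contains infinitely many closed geodesic discs whose curvatures lie in $(-1,0)$, then $X$ is the unit ball or the bidisc.
\end{theorem}

Theorem~\ref{thm:main1} also applies to the local potentials studied in \cite{CLS2025}.

\begin{corollary}\label{cor:potential}
If $\omega$ has a potential with constant gradient length on some nonempty open subset of $M$, then $X$ is a bounded symmetric domain.
\end{corollary}

\subsection{Curves realizing the K\"ahler-hyperbolicity length}
Geodesic discs can be detected numerically. For a holomorphic map $f\colon C\to M$ from a compact Riemann surface, we write $K_M\cdot C=\frac1{2\pi}\int_Cf^*\omega$.

\begin{theorem}\label{thm:main2}
Suppose that $\cL_X<+\infty$. Every holomorphic map $f\colon C\to M$ from a compact Riemann surface of genus $g_C\geq2$ satisfies
\begin{equation}\label{eqn:degree}
K_M\cdot C\leq \cL_X^2\,(g_C-1).
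\end{equation}
Call $f(C)$ an extremal curve if equality holds. Then:
\begin{enumerate}
\item equality holds if and only if $f$ lifts to a geodesic disc of curvature $-2/\cL_X^2$;
\item if the extremal curves are dense in some nonempty open subset of $M$, then $X$ is a bounded symmetric domain;
\item if $n=2$ and there are infinitely many extremal curves, then $X$ is the unit ball or the bidisc.
\end{enumerate}
\end{theorem}

When $X$ is symmetric, \eqref{eqn:degree} is the classical Milnor-Wood inequality (see \cite{DT1987}). The description of the equality case parallels the characterization of Shimura curves by Viehweg-Zuo \cite{VZ2004}. The content of (2) and (3) is that symmetry is a conclusion.

We do not treat totally geodesic curves of nonconstant curvature. In dimension $n\geq3$, we do not know whether Zariski density can replace density in an open set. The Einstein condition cannot be dropped from Theorem~\ref{thm:main1}; see Remark~\ref{rmk:einstein}.

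\subsection{Organization of proofs using the algebraicity of the metric}
The splitting theorem reduces Theorem~\ref{thm:main1} to the following statement.

\begin{theorem}\label{thm:main rigid}
The union of all geodesic discs of $M$ is compact. If it has positive measure, then $\Aut(X)$ is not discrete.
\end{theorem}

In \S\ref{sec:family}, we show that the K\"ahler form is a rational function along any family of geodesic discs. In \S\ref{sec:algebraic}, we use the Einstein condition to prove that, if the family fills an open set, the complex structure and all curvature invariants are algebraic along a suitable member. In \S\ref{sec:proof}, we rescale this disc at a boundary point. The invariants become constant in the limit, and this produces automorphisms of $X$. Theorem~\ref{thm:main2} is proved in \S\ref{sec:curves}.

Several ideas come from elsewhere. The real-analytic set of totally geodesic planes is used in \cite{FFL2024}. The polarization argument of \S\ref{sec:algebraic} is modeled on the work of Calabi \cite{Calabi1953} and Mok \cite{Mok2012} on holomorphic isometries, and rescaling at a general boundary point appears in Chan-Mok \cite{CM2022}. Obtaining local isometries from algebraicity is in the spirit of Gromov's theory of rigid structures \cite{Gromov1988}. The averaging in \S\ref{sec:curves} goes back to Katok \cite{Katok1982}; Burns-Paternain \cite{BP2002} applied it to bounded primitives on surfaces.

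\section{Families of geodesic discs}\label{sec:family}

In this section, $(M,\omega)$ is a compact K\"ahler manifold whose metric $g=\omega(\cdot,J\cdot)$ is real-analytic. This holds for \KE metrics by elliptic regularity, and the Einstein condition itself is not yet needed.

A \emph{family of geodesic discs} is a real-analytic map $U\colon\HH\times B\to M$, where $B\subset\RR^m$ is an open ball with coordinates $b^i$, such that every $u_b=U(\cdot,b)$ is a geodesic disc. We write $C^\omega(B)$ for the ring of real-analytic functions on $B$.

\begin{theorem}\label{thm:rational}
In a family of geodesic discs, the curvature $-k$ is independent of $b$, and the component of $\partial U/\partial b^i$ tangent to $u_b$ is a Killing field of $\HH$. Moreover,
\begin{equation}\label{eqn:rational}
U^*\omega=k^{-1}\omega_\HH+\beta-d\Big(\sum_i\mu_i\,db^i\Big),
\end{equation}
where $\beta$ is a real-analytic $2$-form on $B$, and each $\mu_i$ is a linear combination of
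\begin{equation}\label{eqn:hamiltonians}
\frac1y,\quad \frac xy,\quad \frac{x^2+y^2}{y}
\end{equation}
with coefficients in $C^\omega(B)$. In particular, the coefficients of $U^*\omega$ belong to $C^\omega(B)[x,y,y^{-1}]$.
\end{theorem}

\subsection{The K\"ahler form along a family}
\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Write $u_b^*g=a(b)g_\HH$ and $\partial U/\partial b^i=(u_b)_*V_i+Y_i$ with $Y_i$ normal to $u_b$. The second fundamental form of $u_b$ vanishes, so the first variation of the induced metric is
\begin{equation*}
\frac{\partial a}{\partial b^i}\,g_\HH=a\,\mathcal{L}_{V_i}g_\HH .
\end{equation*}
Thus the local flow of $V_i$ consists of homotheties of $g_\HH$. A local homothety of a metric of curvature $-1$ is an isometry. Hence $a=k^{-1}$ is constant and $V_i$ is a Killing field.

The Killing fields of $\HH$ are spanned by $\partial_x$, $x\partial_x+y\partial_y$ and $(x^2-y^2)\partial_x+2xy\partial_y$. Their contractions with $-\omega_\HH$ are the differentials of the three functions \eqref{eqn:hamiltonians}. So there are $\mu_i$ of the stated form with $k^{-1}\omega_\HH(V_i,\cdot)=d_\tau\mu_i$, where $d_\tau$ is the differential along $\HH$. Since $Y_i$ is $\omega$-orthogonal to the disc, the mixed part of $U^*\omega$ is $\sum_i db^i\wedge d_\tau\mu_i$. Therefore
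\begin{equation*}
\beta=U^*\omega-k^{-1}\omega_\HH+d\Big(\sum_i\mu_i\,db^i\Big)
\end{equation*}
contains neither $dx$ nor $dy$. It is closed, so its coefficients do not depend on $\tau$.
\end{proof}

\subsection{The space of geodesic discs}\label{subsec:space}
We recall a standard fact about semianalytic sets (see \cite{BM1988}). In a compact semianalytic set of dimension $d$, the points near which the set is a $d$-dimensional real-analytic submanifold form a semianalytic subset with finitely many components. Its complement is a compact semianalytic set of smaller dimension. Repeating this, we partition any compact real-analytic set into finitely many connected real-analytic submanifolds, which we call its \emph{strata}. A real-analytic flow that preserves the set preserves each stratum.

Let $\pi\colon SM\to M$ be the unit tangent bundle, and let $H\colon SM\to\RR$ be the holomorphic sectional curvature. For $v\in SM$ with $H(v)=-k<0$, define
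\begin{equation*}
u_v=\exp_{\pi(v)}\circ\,\ell_v\circ\exp_{\im}^{-1}\colon\HH\to M,
\end{equation*}
where $\ell_v\colon T_{\im}\HH\to T_{\pi(v)}M$ is the complex linear map sending $\partial_y$ to $k^{-1/2}v$. The map $(\tau,v)\mapsto u_v(\tau)$ is real-analytic, and every geodesic disc is of the form $u_v$. Let $\cT$ be the set of those $v$ for which $u_v$ is a geodesic disc. Since a geodesic disc can be reparametrized by $\Aut(\HH)$, the union of all geodesic discs is $\pi(\cT)$.

\begin{proposition}\label{prop:space}
\begin{enumerate}
\item Every germ of a totally geodesic holomorphic curve with constant negative curvature extends to a geodesic disc.
\item $\cT$ is a compact real-analytic set on which $H$ takes finitely many values.
\item If $\pi(\cT)$ has positive measure, then there is a family of geodesic discs with $m=2n-2$ which is a local diffeomorphism at $(\im,0)$.
\end{enumerate}
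\end{proposition}

\begin{proof}
Let $\cT_0$ be the set of $v\in SM$ such that
\begin{equation}\label{eqn:jacobi}
R(J\dot\gamma,\dot\gamma)\dot\gamma=H(v)J\dot\gamma
\end{equation}
along every unit speed geodesic $\gamma$ with $\dot\gamma(0)\in\CC v$. By analyticity, it is enough to require \eqref{eqn:jacobi} for small times. Integrating the squared length of the difference of the two sides over $0\leq t\leq1$ and over the circle of initial directions, we exhibit $\cT_0$ as the zero set of a real-analytic function on $SM$. A unit vector tangent to a germ as in (1) belongs to $\cT_0$.

Conversely, let $v\in\cT_0$ and $H(v)=-k<0$. By \eqref{eqn:jacobi}, $k^{-1/2}\sinh(\sqrt k\,t)J\dot\gamma$ is a Jacobi field along each of these geodesics. Hence $u_v$ is a holomorphic immersion with $u_v^*g=k^{-1}g_\HH$. The sectional curvature of $M$ on its tangent planes is also $-k$, so the Gauss equation for holomorphic curves shows that $u_v$ is totally geodesic. Thus $\cT=\cT_0\cap\{H<0\}$, and (1) follows.

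If $H$ is negative at a point of a stratum of $\cT_0$, then it is constant on the stratum near that point by Theorem~\ref{thm:rational}. By analyticity it is constant on the whole stratum. This proves (2).

If $\pi(\cT)$ has positive measure, then by Sard's theorem the restriction of $\pi$ to some stratum of $\cT$ is a submersion at some point. So there is a real-analytic section $s$ of $\pi$ with values in $\cT$ near some $p\in M$. Take a small real-analytic ball $B$ of dimension $2n-2$ centered at $p$ and transverse to $\CC s(p)$. Then $U(\tau,b)=u_{s(b)}(\tau)$ is the family required in (3).
\end{proof}

\section{The algebraicity of the metric along geodesic discs}\label{sec:algebraic}

In this section, we assume that $\Ric(\omega)=-\omega$ and $n\geq2$. A function $f$ on a planar domain is called \emph{algebraic} if $P(x,y,f)\equiv0$ for some nonzero polynomial $P$. A \emph{curvature invariant} is a function on $M$ given by a $\mathrm{U}(n)$-invariant real polynomial in the components of $R,\nabla R,\ldots,\nabla^rR$ with respect to a unitary frame, for some $r$. The curvature invariants are real-analytic, and they form a vector space of countable dimension. We fix a basis $I_1,I_2,\ldots$ of this space.

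\begin{theorem}\label{thm:algebraic}
Let $U\colon\HH\times B\to M$ be a family of geodesic discs of curvature $-k$ which is a local diffeomorphism at $(\im,0)$. Then $2/k$ is an integer, and there is $b\in B$ such that every $I_j\circ u_b$ is algebraic on $\HH$.
\end{theorem}

Choose a small Euclidean disc $D\subset\HH$ centered at $\im$ and shrink $B$, so that $U$ maps $D\times B$ diffeomorphically into a chart with holomorphic coordinates $z^1,\ldots,z^n$. We identify $D\times B$ with its image. We also identify all of its complexified cotangent spaces with the fixed vector space $E$ spanned over $\CC$ by $dx,dy,db^1,\ldots,db^{2n-2}$. For $\Psi,\Psi'\in\bigwedge^nE$, define $\ip{\Psi,\Psi'}\in\CC$ by
\begin{equation*}
\Psi\wedge\overline{\Psi'}=\ip{\Psi,\Psi'}\,dx\wedge dy\wedge db^1\wedge\cdots\wedge db^{2n-2}.
\end{equation*}
In \S\ref{subsec:volume} and \S\ref{subsec:complex}, the parameter $b\in B$ is fixed but arbitrary.

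\subsection{The holomorphic volume form along a disc}\label{subsec:volume}
\begin{lemma}\label{lem:polynomial}
The number $2/k$ is an integer. Moreover, there are a holomorphic map $\Phi\colon D\to\bigwedge^nE$ and a polynomial $p$ such that $\Phi(\tau)$ is a nonzero $(n,0)$-covector at $(\tau,b)$ and
\begin{equation}\label{eqn:pairing}
\ip{\Phi(\tau),\Phi(\tau')}=p(\tau,\overline{\tau'})\quad\text{for all $\tau,\tau'\in D$.}
\end{equation}
\end{lemma}

\begin{proof}
Each $z^\alpha$ is holomorphic in $\tau$, and so are its derivatives with respect to the $b^i$. Hence
\begin{equation*}
dz^\alpha=\frac{\partial z^\alpha}{\partial\tau}\,d\tau+\sum_i\frac{\partial z^\alpha}{\partial b^i}\,db^i
\end{equation*}
is a holomorphic function of $\tau$ with values in $E$.

Put $\varphi=\log\det(g_{\alpha\bar\beta})$. The Einstein condition says that $\im\partial\bar\partial\varphi=\omega$. Since $\im\partial\bar\partial(-\log y)=\omega_\HH/2$ on $\HH$, the function $\varphi+(2/k)\log y$ is harmonic on $D\times\{b\}$. Write it as $h+\bar h$ with $h$ holomorphic, and set
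\begin{equation*}
\Phi(\tau)=e^{h(\tau)}\,dz^1\wedge\cdots\wedge dz^n .
\end{equation*}
Then $\Phi\wedge\overline\Phi$ is a nonzero constant multiple of $y^{2/k}\omega^n$. By Theorem~\ref{thm:rational}, $\ip{\Phi,\Phi}$ is therefore the product of $y^{2/k}$ and a nonzero element of $\CC[x,y,y^{-1}]$. Polarizing, and writing $\sigma=\overline{\tau'}$, we obtain
\begin{equation*}
\ip{\Phi(\tau),\Phi(\tau')}=(\tau-\sigma)^s\,q(\tau,\sigma).
\end{equation*}
Here $s-2/k$ is an integer, and $q$ is a polynomial which is not divisible by $\tau-\sigma$.

As $\tau'$ varies, the functions of $\tau$ on the left side stay in the finite-dimensional space spanned by the coefficients of $\Phi$. Suppose that $s$ is not a nonnegative integer. Take distinct points $\sigma_1,\sigma_2,\ldots$ in the conjugate disc of $D$ with $q(\sigma_j,\sigma_j)\neq0$. Under analytic continuation, $(\tau-\sigma_j)^sq(\tau,\sigma_j)$ is singular at $\sigma_j$ and at no other $\sigma_l$. So these infinitely many functions are linearly independent, which is a contradiction. Hence $s$ is a nonnegative integer, and the lemma follows.
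\end{proof}

\subsection{The complex structure along a disc}\label{subsec:complex}
Equation~\eqref{eqn:pairing} controls only some linear combinations of the coefficients of $\Phi$. The positivity of $\omega$ controls the rest.

\begin{lemma}\label{lem:algebraic}
The coefficients of $\Phi$ are algebraic over $\CC(\tau)$. Consequently, the entries of $J$ in the coordinates $(x,y,b^i)$ are algebraic functions on $D\times\{b\}$.
\end{lemma}

\begin{proof}
Substituting $x=(\tau+\sigma)/2$ and $y=(\tau-\sigma)/(2\im)$ in \eqref{eqn:rational} gives a rational function $\omega(\tau,\sigma)$ with values in $\bigwedge^2E$ and with poles only along $\tau=\sigma$. Since $\omega$ has type $(1,1)$, we have $\omega(\tau,\bar\tau)\wedge\Phi(\tau)=0$. Polarization gives
\begin{equation}\label{eqn:lagrangian}
\omega(\tau,\overline{\tau'})\wedge\Phi(\tau)=0\quad\text{for all $\tau,\tau'\in D$.}
\end{equation}

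Let $\cZ\subset\CC\times\bigwedge^nE$ be the Zariski closure of the graph of $\Phi$. It is irreducible because $D$ is connected. Polynomial identities on the graph persist on $\cZ$. We apply this to the Pl\"ucker relations, to \eqref{eqn:lagrangian} with its denominator cleared, and to \eqref{eqn:pairing} in each of its two variables in turn. Fix $\tau_0\in D$ and put $\Phi_0=\Phi(\tau_0)$. We find that whenever $(\tau_0,\Psi)\in\cZ$, the covector $\Psi$ is decomposable and
\begin{equation}\label{eqn:fiber}
\omega(\tau_0,\bar\tau_0)\wedge\Psi=0,\qquad
\ip{\Psi,\Phi_0}=\ip{\Psi,\Psi}=\ip{\Phi_0,\Phi_0}\neq0 .
\end{equation}

Choose a basis $e^1,\ldots,e^n$ of the $(1,0)$-covectors at $(\tau_0,b)$ with $\omega=\im\sum e^\alpha\wedge\bar e^\alpha$, and write $\Phi_0=c\,e^1\wedge\cdots\wedge e^n$. Since $\Psi$ is decomposable and $\ip{\Psi,\Phi_0}=\ip{\Phi_0,\Phi_0}$, there is a matrix $A$ such that
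\begin{equation*}
\Psi=c\bigwedge_{\alpha=1}^n\Big(e^\alpha+\sum_\beta A_{\alpha\beta}\,\bar e^\beta\Big).
\end{equation*}
The first equation in \eqref{eqn:fiber} says that $A$ is symmetric, so $A\bar A=AA^*$ is nonnegative definite. The equation $\ip{\Psi,\Psi}=\ip{\Phi_0,\Phi_0}$ says that
\begin{equation*}
\det(\mathrm{Id}-AA^*)=1 .
\end{equation*}
If $\Psi$ is close to $\Phi_0$, then the eigenvalues of $AA^*$ lie in $[0,1)$, and therefore $A=0$.

Thus $(\tau_0,\Phi_0)$ is an isolated point of the hyperplane section $\cZ\cap\{\tau=\tau_0\}$. Every component of this section has dimension at least $\dim\cZ-1$, so $\cZ$ is a curve. This proves the first assertion.

The $(1,0)$-covectors are the solutions $\theta\in E$ of $\theta\wedge\Phi=0$. Hence the entries of $J$ are rational functions of the coefficients of $\Phi$ and $\overline\Phi$, and the second assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algebraic}}
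The curvature involves derivatives transverse to the discs, so we now let $b$ vary. Let $\mathcal{F}$ be the set of elements of the fraction field of $C^\omega(D\times B)$ that are algebraic over the fraction field of $C^\omega(B)[x,y]$. Then $\mathcal{F}$ is a field. Differentiating a minimal polynomial shows that it is closed under all partial derivatives. By Theorem~\ref{thm:rational}, it contains the coefficients of $\omega$.

We claim that $\mathcal{F}$ contains every entry $f$ of $J$. For a positive integer $N$, consider the monomials in $x,y,f$ of degree at most $N$. Form the matrix whose columns list their Taylor coefficients with respect to $(x,y)$ at $\im$. It has finitely many columns, and its entries lie in $C^\omega(B)$. Let $B_N\subset B$ be the common zero set of its maximal minors. By Lemma~\ref{lem:algebraic}, $B=\bigcup_NB_N$. By Baire's theorem, some $B_N$ has an interior point, and then $B_N=B$ by analyticity. So the columns are linearly dependent over the fraction field of $C^\omega(B)$, which proves the claim.

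It follows that $\mathcal{F}$ contains the coefficients of $g$, $g^{-1}$ and every $\nabla^rR$. By Weyl's theorem on invariants, a curvature invariant is a linear combination of complete contractions of products of these tensors and $J$. Hence $I_j\circ U\in\mathcal{F}$, and there is a nonzero polynomial $P_j$ with coefficients in $C^\omega(B)$ such that
\begin{equation*}
P_j(x,y,I_j\circ U)=0
\end{equation*}
on $D\times B$. By analyticity this identity holds on $\HH\times B$. Using Baire's theorem once more, we choose $b\in B$ at which none of the $P_j$ specializes to the zero polynomial. Together with Lemma~\ref{lem:polynomial}, this completes the proof. \qed

\begin{remark}
On an irreducible bounded symmetric domain of rank $r$ and genus $c_\Omega$, the values of $2/k$ are $c_\Omega,2c_\Omega,\ldots,rc_\Omega$ (see \cite[\S3, \S4.1]{CLS2025}). The proof of Lemma~\ref{lem:polynomial} shows that the integrality of these numbers is already forced by the Einstein condition.
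\end{remark}

\section{Proofs of Theorems~\ref{thm:main rigid}, \ref{thm:main1} and \ref{thm:surface}}\label{sec:proof}

In this section, we turn the algebraicity of the curvature invariants into automorphisms, and then derive the consequences.

\subsection{Rescaling at a boundary point}
\begin{lemma}\label{lem:limit}
A bounded continuous algebraic function $f\colon\HH\to\RR$ has a limit at all but finitely many points of $\RR=\partial\HH$.
\end{lemma}

\begin{proof}
Let $P(x,y,f)\equiv0$ with $P\neq0$. We may assume that $y$ does not divide $P$. Then $P(x_0,0,\cdot)$ is a nonzero polynomial for all but finitely many $x_0\in\RR$. The cluster values of $f$ at such an $x_0$ are roots of this polynomial. They form a nonempty connected set, because $f$ is bounded and half-discs are connected. So there is exactly one cluster value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main rigid}]
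The union $\pi(\cT)$ is compact by Proposition~\ref{prop:space}. Suppose that it has positive measure. If $n=1$, then $X=\HH$ and there is nothing to prove, so let $n\geq2$.

By Proposition~\ref{prop:space} and Theorem~\ref{thm:algebraic}, there is a geodesic disc $u$ such that every $I_j\circ u$ is algebraic. These functions are bounded since $M$ is compact. By Lemma~\ref{lem:limit}, there is $x_0\in\RR$ at which all of them have limits. The maps
\begin{equation*}
\tau\mapsto u(x_0+\tau/l),\qquad l=1,2,\ldots,
\end{equation*}
are geodesic discs. Since $\cT$ is compact, a subsequence converges to a geodesic disc $u_\infty$. By the choice of $x_0$, every curvature invariant is constant along $u_\infty$.

Lift $u_\infty$ to $X$, and let $p$ and $q$ be two points of the lift. Invariant polynomials separate the orbits of a compact group. So for each $r$ there is a unitary map $T_pX\to T_qX$ carrying $R,\ldots,\nabla^rR$ at $p$ to the same tensors at $q$. These maps form a decreasing sequence of nonempty compact sets, and hence one of them works for all $r$. Since $X$ is real-analytic, complete and simply connected, this map is the differential of an isometry of $X$ \cite[Chapter~VI, \S6, \S7]{KN1963}. The isometry is holomorphic, because $J$ is parallel and is preserved at $p$.

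Therefore the lifted disc lies in a single orbit of $\Aut(X)$. This group is then uncountable, so it is not discrete.
\end{proof}

\subsection{The rigidity of geodesic discs}
\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $Z\subset X'$ be the union of the geodesic discs of $X'$. By Theorem~\ref{thm:main rigid} applied to $M_2$, it is closed and has measure zero. Let $u=(u_1,u_2)$ be a geodesic disc of $\Omega\times X'$. Then $u_2$ is holomorphic and its differential is parallel. So $u_2$ is either constant or a geodesic disc, which proves the first assertion.

If $X$ is irreducible, then $X=\Omega$ or $X=X'$. A closed set of measure zero is nowhere dense, so (3) implies (1). The polydisc theorem shows that (1) implies (2), and (2) clearly implies (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arithmetic}]
By Theorem~\ref{thm:main1}, $X$ is an irreducible bounded symmetric domain. If its rank is at least two, then $\pi_1(M)$ is arithmetic by Margulis' theorem \cite{Margulis1991}. Otherwise $M$ is a ball quotient. By \cite{BFMS2023} (see also \cite{BU2023}), a nonarithmetic ball quotient of dimension $n\geq2$ has only finitely many maximal closed proper totally geodesic submanifolds of real dimension at least two. Their union is nowhere dense and contains every closed geodesic disc. Hence $M$ is arithmetic.
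\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:potential}]
Lift the potential to an open subset of $X=\Omega\times X'$, and let $\mathcal{V}$ be its $(1,0)$-gradient. By \cite[Theorem~2.1]{CLS2025}, $\mathcal{V}$ is tangent to a foliation by totally geodesic holomorphic curves of constant negative curvature. The leaves extend to geodesic discs by Proposition~\ref{prop:space}.

Suppose that $X'$ is not a point. By Theorem~\ref{thm:main1}, the $X'$-component of $\mathcal{V}$ vanishes outside $\Omega\times Z$, and hence everywhere. On the other hand, the gradient of a K\"ahler potential satisfies $\nabla_v\mathcal{V}=v$ for every $(1,0)$-vector $v$. Taking $v\neq0$ tangent to $X'$ gives a contradiction.
\end{proof}

\begin{remark}\label{rmk:einstein}
Let $N$ be a compact quotient of the ball $\mathbb{B}^d$ with $d\geq2$. The bundle of tangent lines $\mathbb{P}(T\mathbb{B}^d)$ has an $\mathrm{SU}(d,1)$-invariant K\"ahler metric, which is real-analytic and descends to $\mathbb{P}(TN)$. The tangent lift of a complex geodesic is a component of the fixed point set of a subgroup $\mathrm{U}(d-1)$, and it is an orbit of $\mathrm{SU}(1,1)$. So it is a geodesic disc, and these discs foliate $\mathbb{P}(TN)$. This manifold is not locally symmetric. Otherwise its universal covering would have a compact factor $\mathbb{P}^{d-1}$, on which $\mathrm{SU}(d,1)$ would act transitively by isometries. Thus an abundance of geodesic discs does not imply local symmetry for general real-analytic K\"ahler metrics.
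\end{remark}

\subsection{The finiteness theorem for surfaces}
\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Suppose that $X$ is neither the ball nor the bidisc. Since $X'$ cannot have dimension one, $X=X'$. By Theorem~\ref{thm:main rigid}, $\pi(\cT)$ has measure zero.

The group $\Aut(\HH)$ acts on $\cT$ by reparametrization of discs. The action is generated by the geodesic flow and the rotations $v\mapsto e^{\theta J}v$, which are real-analytic flows of $SM$. So it preserves the strata of $\cT$. An orbit consists of the unit tangent vectors of one disc and has dimension three. Hence a stratum of dimension three is a single orbit. There are only finitely many strata, so the hypothesis gives a stratum $S$ with $\dim S\geq4$ and a vector $v\in S$ such that $u=u_v$ is closed and has curvature $-k\in(-1,0)$. Let $u$ factor through the compact Riemann surface $C=\HH/\Lambda$, where $\Lambda$ is torsion-free. The normal bundle of $C\to M$ is a holomorphic line bundle $\mathcal{N}$, and
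\begin{equation}\label{eqn:normal degree}
\deg\mathcal{N}=2g_C-2-K_M\cdot C=(2g_C-2)\Big(1-\frac1k\Big)<0 .
\end{equation}

Differentiating $v'\mapsto u_{v'}$ along $S$ embeds $T_vS$ in the space of holomorphic sections of $u^*TM$. Let $W$ be the real vector space of their normal components. By Theorem~\ref{thm:rational}, a section with zero normal component is a Killing field of $\HH$, so $\dim W\geq\dim S-3\geq1$. The space $W$ is invariant under $\Lambda$, since $\Lambda$ preserves $S$ and fixes $v$.

If two elements of $W$ took $\RR$-linearly independent values at some $\tau$, then $(\tau',v')\mapsto u_{v'}(\tau')$ would be a submersion at $(\tau,v)$, and $\pi(\cT)$ would have positive measure. Therefore the quotient of any two nonzero elements of $W$ is a real-valued meromorphic function, hence a constant. So $W=\RR Y$, and $\Lambda$ acts on $Y$ by a character. Then $Y$ is a nonzero holomorphic section over $C$ of the tensor product of $\mathcal{N}$ with a flat line bundle. This gives $\deg\mathcal{N}\geq0$, contrary to \eqref{eqn:normal degree}.
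\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:curves}

Put $\lambda=\cL_X/\sqrt2$. For a loop $\gamma$ in $X$, let $\cA(\gamma)$ be the integral of $\omega$ over a disc bounded by $\gamma$. It equals $\int_\gamma\eta$ for every primitive $\eta$ of $\omega$. Taking the infimum over $\eta$, we get
\begin{equation}\label{eqn:isoperimetric}
\cA(\gamma)\leq\lambda\,\length(\gamma).
\end{equation}

\subsection{The degree inequality and its equality case}
Write $C=\HH/\Lambda$ and $f^*\omega=\rho\,\omega_\HH$, and lift $f$ to a map $\HH\to X$. We denote by $[\,\cdot\,]$ the mean value over $C$ with respect to $\omega_\HH$. Apply \eqref{eqn:isoperimetric} to the image of a positively oriented hyperbolic circle of radius $R$, and average over the center of the circle. The geodesic flow of $C$ preserves the Liouville measure, so the result is
\begin{equation*}
2\pi(\cosh R-1)\,[\rho]\leq2\pi\lambda\sinh R\;[\sqrt\rho\,].
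\end{equation*}
Letting $R\to\infty$ and using the Cauchy-Schwarz inequality, we obtain
\begin{equation*}
[\rho]\leq\lambda[\sqrt\rho\,]\leq\lambda\sqrt{[\rho]} .
\end{equation*}
Thus $[\rho]\leq\lambda^2$. Since $K_M\cdot C=2(g_C-1)[\rho]$, this is \eqref{eqn:degree}. Equality holds if and only if $\rho\equiv\lambda^2$.

To prove Statement (1), it remains to show that $f$ is totally geodesic when $\rho\equiv\lambda^2$. In this case $f$ is an immersion. Let $\gamma$ be the image of a circle of radius $R\geq1$, parametrized by arc length. Its length $\ell$ and its area satisfy
\begin{equation}\label{eqn:circle}
\ell=2\pi\lambda\sinh R,\qquad \cA(\gamma)=\lambda\ell\tanh(R/2).
\end{equation}
Let $\II$ be the second fundamental form of $f$. Put $Y=\II(\dot\gamma,\dot\gamma)$ and $\gamma_\varepsilon=\exp_\gamma(\varepsilon Y)$. Since $C$ is compact and the circles have bounded geodesic curvature, $Y$ and $\nabla_{\dot\gamma}Y$ are bounded independently of the circle. Moreover $\omega(Y,\dot\gamma)=0$. So for small $\varepsilon>0$ the first variation formulas give
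\begin{equation*}
\length(\gamma_\varepsilon)\leq\ell-\varepsilon\int_\gamma\abs{Y}^2+c\,\varepsilon^2\ell,
\qquad
\cA(\gamma_\varepsilon)\geq\cA(\gamma)-c\,\varepsilon^2\ell,
\end{equation*}
with $c$ independent of the circle.

For a holomorphic curve, $\abs{\II(w,w)}^2$ does not depend on the unit tangent vector $w$, so it defines a function $Q$ on $C$. Apply \eqref{eqn:isoperimetric} to $\gamma_\varepsilon$, divide by $\ell$, average over the center and let $R\to\infty$. We obtain
\begin{equation*}
\lambda-c\,\varepsilon^2\leq\lambda\big(1-\varepsilon[Q]+c\,\varepsilon^2\big).
\end{equation*}
Letting $\varepsilon\to0$ shows that $Q\equiv0$. Hence $f$ lifts to a geodesic disc of curvature $-\lambda^{-2}=-2/\cL_X^2$.

\subsection{The rigidity of extremal curves}
Under the hypothesis of Statement (2), suppose that $X'$ is not a point. By Statement (1) and Theorem~\ref{thm:main1}, some extremal curve lifts to a disc in a slice $\Omega\times\{p\}$. Let $\gamma$ be a circle in this disc as in \eqref{eqn:circle}. Fix a loop $\delta$ in $X'$ of length $\ell'$ and area $a>0$, for example the boundary of a small holomorphic disc.

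Consider the loop in $\Omega\times X'$ that runs once around $\gamma$ and $N=\lfloor\varepsilon\ell\rfloor$ times around $\delta$, both at constant speed. Its area is $\cA(\gamma)+Na$ and its length is $\sqrt{\ell^2+N^2\ell'^2}$. Dividing \eqref{eqn:isoperimetric} by $\ell$ and letting $R\to\infty$, we get
\begin{equation*}
\lambda+\varepsilon a\leq\lambda\sqrt{1+\varepsilon^2\ell'^2}.
\end{equation*}
This is false for small $\varepsilon>0$. Hence $X=\Omega$, and Statement (2) is proved.

Finally, let $n=2$. For any primitive $\eta$ of $\omega$, the form $d(\eta\wedge\omega)$ is twice the volume form, and $\abs{\eta\wedge\omega}=\abs{\eta}$. By Stokes' theorem, the volume of balls in $X$ grows with exponential rate at least $2/\lambda$. By Bishop's comparison theorem, this rate is at most $\sqrt3$. So $\lambda^2\geq4/3$, and an extremal curve has curvature $-\lambda^{-2}\in(-1,0)$. Statement (3) now follows from Theorem~\ref{thm:surface}. \qed

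\end{document}
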